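\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\ger}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ev}{{\bar0}}
\newcommand{\odd}{{\bar1}}
\newcommand{\vrho}{\varrho}
\newcommand{\bI}{\mathbf I}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Dual}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
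\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[The Helgason conjecture for superspaces]{The Helgason conjecture for Riemannian symmetric superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E45, 43A85; Secondary 17B15, 58A50}

\begin{abstract}
For purely non-compact Riemannian symmetric superspaces $X=G/K$ of even type and arbitrary rank, we determine exactly when the Poisson transform maps the hyperfunctions on the boundary onto a joint eigenspace of the invariant differential operators. In contrast with the even case, it can be injective without being surjective. We also compute the Kostant determinants and decide the irreducibility of the spherical principal series. At an exceptional parameter, all eigenfunctions are finite sums of derivatives of Poisson integrals if and only if only finitely many parameters share its eigenvalues.
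\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian symmetric space $X=G/K$ of the non-compact type, the spherical functions are averages of plane waves over the boundary $K/M$. Helgason \cite{He} conjectured that every joint eigenfunction of the invariant differential operators arises on replacing the invariant measure by a hyperfunction $T\in\cB(K/M)$. The map in question is the \emph{Poisson transform}
\begin{equation}\label{eq:poisson}
  \cP_\lambda T(g)=\int_{K/M}T(k)\,e^{-(\lambda+\vrho)(H(g^{-1}k))},\qquad\lambda\in\ger a^*,
\end{equation}
with values in the eigenspace
\[
  \cE_\lambda(X)=\{f\mid df=\gamma(d)(\lambda)f\text{ for all invariant differential operators }d\}.
\]
Here, $\gamma$ is the Harish-Chandra homomorphism. Kashiwara, Kowata, Minemura, Okamoto, Oshima and Tanaka \cite{K6} proved that $\cP_\lambda$ is bijective unless $\lambda$ is a pole of the denominator of the $c$-function. By Oshima--Sekiguchi \cite{OS}, distributions then correspond to eigenfunctions of moderate growth. On the algebraic side stand Kostant's criteria \cite{Ko} for the cyclicity and irreducibility of the spherical principal series.

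This paper treats the same questions for Riemannian symmetric superspaces, whose harmonic analysis originates in Zirnbauer's work \cite{Zi} on disordered conductors. Alldridge--Palzer \cite{AP} determined the $c$-function and the asymptotics of the spherical superfunctions in rank one, and later inverted the Fourier transform on super-hyperbolic space \cite{AP2}. Alldridge--Schmittner \cite{AS} computed the $c$-function in any rank. The algebra of invariant differential operators is the subject of Refs.~\cite{A12,RSSS}. Our aim is to describe the eigenspaces of this algebra.

Let $(G,K)$ be a purely non-compact symmetric pair of \emph{cs} Lie supergroups, of even type and of any rank. The hypotheses are spelt out in Subsection \ref{subs:pairs}; they admit the general linear, orthosymplectic and exceptional superalgebras, and the pairs of group type. Each indivisible restricted root $\alpha$ has one of the five types in Table \ref{tab:roots}, where $m_\alpha$ is the superdimension of $\ger g^\alpha$ and $\lambda_\alpha=\Dual\lambda\alpha/\Dual\alpha\alpha$. Roots of types IV and V are called \emph{singular}. Only those of type V are isotropic.

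\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}
\hline
Type&$\dim\ger g^\alpha$&$\dim\ger g^{2\alpha}$&$e_\alpha(\lambda)$\\
\hline\hline
I&$p|2q$, $p\geqslant1$&$0$&$\Gamma(\lambda_\alpha+\frac{m_\alpha}2)^{-1}$\\
\hline
II&$p|2q$&$1|0$, $3|0$, $7|0$&$\Gamma\bigl(\frac12(\lambda_\alpha+\frac{m_\alpha}2+1)\bigr)^{-1}\Gamma\bigl(\frac12(\lambda_\alpha+\frac{m_\alpha}2+m_{2\alpha})\bigr)^{-1}$\\
\hline
III&$0|2$&$2|0$&$\lambda_\alpha\,\Gamma\bigl(\frac12(\lambda_\alpha+1)\bigr)^{-1}$\\
\hline
IV&$0|2q$&$0$&$(\lambda_\alpha-1)\dotsm(\lambda_\alpha-q)$\\
\hline
V&$0|2$&$0$&$\Dual\lambda\alpha$\\
\hline
\end{tabular}
\smallskip
\caption{Indivisible restricted roots. If $m_{2\alpha}=7$, then $p|2q=8|0$.}\label{tab:roots}
\end{table}

We put
\[
  e(\lambda)=\prod_{\alpha>0\text{ indivisible}}e_\alpha(\lambda),\qquad
  \Delta(\lambda)=\prod_{\alpha\text{ singular}}e_\alpha(\lambda),
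\]
the second product being taken over roots of \emph{both} signs. We call $\lambda$ \emph{typical} if $\Delta(\lambda)\neq0$. The main result reads as follows.

\begin{ThA}
For $\lambda\in\ger a^*$, the following are equivalent:
\begin{enumerate}
\item $\cP_\lambda:\cB(K/M)\to\cE_\lambda(X)$ is bijective;
\item $\cP_\lambda$ is surjective;
\item $e(\lambda)\Delta(\lambda)\neq0$.
\end{enumerate}
In this case, $\cP_\lambda T$ has moderate growth if and only if $T$ is a distribution. If $e(\lambda)=0$, then $\cP_\lambda$ is not injective.
\end{ThA}

The same methods give the counterpart of Kostant's irreducibility theorem.

\begin{ThB}
The spherical principal series $I_\lambda$ of $G$ is irreducible if and only if $e(\lambda)e(-\lambda)\neq0$.
\end{ThB}

Three features have no classical analogue. First, the exceptional set cannot be read off from the denominator of the $c$-function: in type III, this would wrongly exclude $\lambda_\alpha=-2,-4,\dotsc$. Second, injectivity does not imply surjectivity. For the pair $(\ger{osp}(2|2q),\ger{osp}(1|2q))$, the map $\cP_\lambda$ is injective and not surjective at $\lambda_\alpha=-1,\dotsc,-q$. Third, an entire Weyl group orbit can be exceptional. On Zirnbauer's hyperbolic superplane, where $m_\alpha=-1$, both $\vrho$ and $-\vrho$ are zeroes of $e$, so the harmonic superfunctions are not the range of any Poisson transform.

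To treat such eigenspaces, we call a finite sum
\begin{equation}\label{eq:genpoisson}
  \sum\nolimits_i\partial_i\,\cP_\lambda T_i\big|_{\lambda=\mu_i},\qquad T_i\in\cB(K/M),
\end{equation}
a \emph{generalised Poisson integral}; the $\partial_i$ are constant coefficient differential operators in $\lambda$. Let $\Lambda(\lambda)$ be the set of all $\mu$ with $\gamma(d)(\mu)=\gamma(d)(\lambda)$ for every $d$, and let $\cZ$ be the centre of $\ger U(\ger g_\ev)$.

\begin{ThC}
A superfunction $f$ on $X$ is a generalised Poisson integral if and only if it is $\cZ$-finite. If in addition $f\in\cE_\lambda(X)$, then the $\mu_i$ can be taken in $\Lambda(\lambda)$. All elements of $\cE_\lambda(X)$ are generalised Poisson integrals if and only if $\Lambda(\lambda)$ is finite. This is so for every typical $\lambda$, where $\Lambda(\lambda)=W\lambda$.
\end{ThC}

Following Schmid's view \cite{Sch} of the classical conjecture, we regard $\cP_\lambda$ as the transpose of a map $F_\lambda:Y_\lambda\to I_\lambda$, where $Y_\lambda$ is a fibre of $Y=\ger U(\ger g)/\ger U(\ger g)\ger k$ over the algebra $D$ of invariant differential operators. All the analysis that we need is then supplied by the globalisation theorems for the Lie group $G_0$. (For smooth globalisations, the passage from $G_0$ to $G$ is due to Alldridge \cite{A17}.) The work consists in understanding $F_\lambda$. Classically, one uses that $Y$ is free over the polynomial algebra $D$. In the super case, $D$ may be singular, $Y$ need not be free, and $K$-modules are not semisimple.

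We proceed in two steps. A degree count, based on an \'etale slice argument, determines the cokernel of $F_\lambda$ in codimension one. To exclude components of higher codimension, we use the action of $\cZ$. It commutes with $D$ and makes the multiplicity spaces of $Y$ Cohen--Macaulay, which forces them to be locally free over the typical locus.

The closest algebraic precedent known to us concerns pairs of group type, where $Y$ is an enveloping algebra. Gorelik \cite{Go} computed the Parthasarathy--Ranga Rao--Varadarajan determinants of the basic classical superalgebras and proved annihilation and separation theorems for strongly typical central characters. The zero at $\lambda_\alpha=0$ in type III is the phenomenon found by Gorelik--Lanzmann \cite{GL}. Two questions are left open: injectivity on a set of codimension at least two when there are roots of type IV (Remark \ref{rem:open}), and an integral representation of all eigenfunctions when $\Lambda(\lambda)$ is infinite.

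\medskip\noindent
The paper is organised as follows. Section \ref{sec:pre} introduces the modules $Y$ and $I_\lambda$ and the reduction to a wall of a chamber. Section \ref{sec:rankone} deals with rank one, case by case. In Section \ref{sec:det}, we compute the Kostant determinants and describe the fibres of $Y$. Theorems A, B and C are deduced in Section \ref{sec:poisson}.

\section{Basic facts on symmetric superspaces}\label{sec:pre}

We use the language of \emph{cs} manifolds and the notation of Ref.~\cite{AP}. Computations with elements of a supergroup refer to points with values in an arbitrary \emph{cs} manifold. We write $\N=\{0,1,2,\dotsc\}$ and $(s)_n=s(s+1)\dotsm(s+n-1)$.

\subsection{Symmetric superpairs}\label{subs:pairs}

Let $(G,K,\theta)$ be a reductive symmetric supertriple of even type. Thus, $\ger g=\ger k\oplus\ger p$ carries a non-degenerate even supersymmetric form $b$, invariant under $\ger g$ and $\theta$, and a Cartan subspace $\ger a\subseteq\ger p_\ev$ has centraliser $\ger m\oplus\ger a$ with $\ger m\subseteq\ger k$. We assume the following.
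\begin{enumerate}
\item $G_0$ is a connected real reductive group of Harish-Chandra's class, with Cartan involution $\theta$ and maximal compact subgroup $K_0$. The restricted roots are real on $\ger a_{\mathbb R}$.
\item $(\ger g,\theta)$ is a direct sum of pairs whose superalgebra is a reductive Lie algebra, or one of $\ger{gl}(m|n)$, $\ger{osp}(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$, or two copies of one of these, exchanged by $\theta$.
\end{enumerate}
The second assumption serves to ensure that the positive multiples of an indivisible root $\alpha$ which are roots are $\alpha$ and possibly $2\alpha$, with dimensions as in Table \ref{tab:roots}. This follows from the classification of rank one subpairs \cite[\S3.5]{Sh} and its classical counterpart.

A \emph{chamber} is a component of the complement in $\ger a_{\mathbb R}$ of the kernels of all roots. It defines a positive system $P$, a half sum $\vrho$, and an Iwasawa decomposition $G=KAN$, with $G/MAN=K/M$; see \cite[\S3.1]{AP}. The Weyl group $W$ of the even roots need not be transitive on chambers. We identify $\ger a^*$ with $\ger a$ by $b$, writing $\lambda\mapsto h_\lambda$, and put $S=S(\ger a)=\C[\ger a^*]$.

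Modules over $K$ and its closed subsupergroups are understood to be locally finite. For an irreducible representation $\delta$ of $K_0$, let $V[\delta]=\Hom_{K_0}(\delta,V)$. If $K'\subseteq K$ is closed and $\ger s$ is a $K'_0$-invariant complement of $\ger k'_\odd$ in $\ger k_\odd$, then $(k,x,k')\mapsto ke^xk'$ is an isomorphism $K_0\times_{K'_0}(\mathbb A(\ger s)\times K')\to K$. Hence, naturally in $V$,
\begin{equation}\label{eq:ind}
  (\Ind_{K'}^KV)[\delta]\cong\Hom_{K'_0}\bigl(\delta\otimes{\textstyle\bigwedge}\ger s,V\bigr).
\end{equation}
In particular, induction is exact and faithful.

\subsection{The spherical principal series}

Let $\pi_\lambda$ be the action of $G$ by left translation on the superfunctions satisfying $f(gman)=a^{-\lambda-\vrho}f(g)$. We restrict these to $K$. The $K_0$-finite vectors then form a space $I=\Ind_M^K\C$ independent of $\lambda$, with $\dim I[\delta]<\infty$. Write $I_\lambda=(I,\pi_\lambda)$. The action of $\ger g$ is polynomial in $\lambda$ and defines a module $\bI=I\otimes S$.

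Let $\int$ denote the invariant Berezin integral on $K/M$. The Berezinian densities on $G/MAN$ transform according to $\pi_\vrho$; compare \cite[\S3.2]{AP}. Therefore,
\begin{equation}\label{eq:pairing}
  I_\lambda\times I_{-\lambda}\longrightarrow\C:(f,f')\longmapsto{\textstyle\int}ff'
\end{equation}
is a non-degenerate $\ger g$-invariant pairing.

\begin{Lem}\label{lem:filt}
As a representation of $G_0$, $\pi_\lambda$ has a finite filtration, independent of $\lambda$, whose subquotients are principal series of $G_0$ with parameters $(\sigma_i,\lambda+\eta_i)$. Here, $\sigma_i\in\widehat{M_0}$ and $\eta_i\in\ger a^*$ are fixed. On the corresponding subquotients of $\bI$, the algebra $\cZ$ acts through homomorphisms $\zeta_i:\cZ\to S$, each of which makes $S$ a finite $\cZ$-module.
\end{Lem}

\begin{proof}
Filter by the powers of the nilpotent ideal in the structure sheaf of $G/MAN$. The subquotients are the sections of the homogeneous vector bundles on $G_0/M_0AN_0$ with fibres $\bigwedge^j(\ger g_\odd/(\ger m_\odd+\ger n_\odd))^*\otimes\C_{\lambda+\vrho}$. Refine by composition series of these fibres. The last assertion follows from the formula for the infinitesimal character of a principal series.
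\end{proof}

\subsection{The universal spherical module}

Let $Y=\ger U(\ger g)/\ger U(\ger g)\ger k$. It is finitely generated over $\ger U(\ger g_\ev)$. The algebra of invariant differential operators is $D=Y^K$, and it acts on $Y$ from the right. We have $Y=\ger nY\oplus S(\ger a)$. Define $\gamma:Y\to S$ by letting $\gamma(y)(\lambda)$ be the value at $\lambda+\vrho$ of the second component of $y$. The map
\[
  F:Y\longrightarrow\bI,\qquad F(y)(k,\lambda)=(\pi_\lambda(y)1)(k)=\gamma(k^{-1}y)(\lambda),
\]
is $\ger g$-linear and corresponds to $\gamma$ under Frobenius reciprocity. For $d\in D$, the function $\pi_\lambda(d)1$ is constant, so $F(yd)=\gamma(d)F(y)$. Thus, $F$ induces
\[
  F_\lambda:Y_\lambda\longrightarrow I_\lambda,\qquad Y_\lambda=Y\otimes_D\C_\lambda,
\]
where $d$ acts on $\C_\lambda$ by $\gamma(d)(\lambda)$. We denote the kernel, image and cokernel of the $S$-linear extension $Y\otimes S\to\bI$ of $F$ by $\bN$, $\bY$ and $\bC$. A subscript $P$ will indicate the positive system where necessary.

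For the filtration by degree, the graded space of $Y$ is $S(\ger p)=\C[\ger p]$. The graded map of $\gamma$ is restriction to $\ger a$. Hence, the graded map $F^0:S(\ger p)\to I\otimes S$ of $F$ is the pullback along $(k,\lambda)\mapsto\Ad(k)h_\lambda$. Let $\bC^0$ be the cokernel of its $S$-linear extension.

\begin{Lem}\label{lem:inj}
The map $F$ is injective, and $Y=\ger U(\ger k)S(\ger a)$. In particular, $\gamma$ embeds $D$ in $S$.
\end{Lem}

\begin{proof}
If no root vanishes at $h\in\ger a$, then $[\ger k,h]+\ger a=\ger p$, so $K\times\ger a\to\ger p$ is a submersion at $(1,h)$. Therefore $F^0$ is injective, and so is $F$. The annihilator of $\ger U(\ger k)S^n(\ger a)$ in $S^n(\ger p)^*$ is a $K$-invariant space of polynomials vanishing on $\ger a$. It lies in $\ker F^0=0$. Thus $S^n(\ger p)=\ger U(\ger k)S^n(\ger a)$, and the second claim follows by induction on the degree.
\end{proof}

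\subsection{Reduction to a wall}\label{subs:wall}

Let $\alpha$ be an indivisible root and $\ger a_L=\ker\alpha$. Let $\ger l=\ger k_L\oplus\ger p_L$ and $K_L\supseteq M$ be the centralisers of $\ger a_L$ in $\ger g$ and $K$. The above constructions, the pairing \eqref{eq:pairing} and Lemma \ref{lem:inj} apply to $(\ger l,K_L)$, with $\alpha$ taken positive. We write $Y^L$, $I^L$, $\bI^L$, $\vrho_\alpha$, $\gamma_\alpha$, $F_\alpha$, $\bN_\alpha$, $\bY_\alpha$, $\bC_\alpha$ and $\bC^0_\alpha$ for the resulting objects.

Suppose that $\alpha\in P$ and that $\ker\alpha$ is a wall of the chamber of $P$. Let $\ger u$ be the sum of the $\ger g^\beta$ for $\beta\in P\setminus\{\alpha,2\alpha\}$. Then $Y=\ger uY\oplus Y^L$ as $K_L$-modules. The character $\vrho_{\ger u}=\frac12\str\ad|_{\ger u}$ of $\ger l$ vanishes on $\ger k_L$, because $\theta\ger u\cong\ger u^*$. Compose the projection onto $Y^L$ with the automorphism induced by $x\mapsto x+\vrho_{\ger u}(x)$. This gives a $K_L$-map $Y\to Y^L$ whose composite with $\gamma_\alpha$ is $\gamma_P$. By Frobenius reciprocity,
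\begin{equation}\label{eq:factor}
  F_P=\Ind_{K_L}^K(F_\alpha)\circ F_{\ger u},\qquad F_{\ger u}:Y\longrightarrow\Ind_{K_L}^KY^L.
\end{equation}
For the chamber on the other side of the wall, the same equation holds with $-\alpha$ in place of $\alpha$ and with the \emph{same} $F_{\ger u}$.

Likewise, $F^0$ factors through $\Ind_{K_L}^KS(\ger p_L)$, giving a surjection $\bC^0\to\Ind_{K_L}^K\bC^0_\alpha$. The next statement is a variant of Luna's fundamental lemma \cite{Lu}.

\begin{Lem}\label{lem:luna}
The module $\bC^0$ vanishes after inverting $\Dual\lambda\beta$ for all roots $\beta$. The map $\bC^0\to\Ind_{K_L}^K\bC^0_\alpha$ becomes bijective after inverting $\Dual\lambda\beta$ for all roots $\beta$ not proportional to $\alpha$.
\end{Lem}

\begin{proof}
We treat both claims at once by also allowing $\ger a_L=\ger a$, in which case $K_L=M$ and $\ger p_L=\ger a$. Let $\ger a^\circ\subseteq\ger a$ be the complement of the kernels of the roots which do not vanish on $\ger a_L$. Let $W_L$ be generated by the reflections in the even roots which do. The stabiliser in $W$ of any $h\in\ger a^\circ$ is generated by reflections, so it lies in $W_L$.

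In this proof, we replace $K$, $K_L$ and $M$ by their algebraic complexifications. The smooth affine superscheme $E=K\times_{K_L}\ger p_L$ has coordinate ring $\Ind_{K_L}^KS(\ger p_L)$. Consider
\[
  K/M\times\ger a^\circ\xrightarrow{\ \iota\ }E\times\ger a^\circ\xrightarrow{\ \mu\ }\ger p\times\ger a^\circ,
\]
where $\iota(k,h)=([k,h],h)$ and $\mu([k,x],h)=(\Ad(k)x,h)$. We must show that $\iota^\sharp$ and $(\mu\iota)^\sharp$ have the same image.

Let $R$ be the scheme-theoretic image of $\mu\iota$. At a closed point $(x,h)$ of $R$, the $K_0$-invariant polynomials agree on $x$ and $h$. Hence the semisimple part $x_s$ is $K_0$-conjugate to $h$, by \cite{KR}. At a closed point $([k,x],h)$ of $\mu^{-1}(R)$, the image of $x$ in $\ger p_{L,\ev}/\!/K_{L,0}=\ger a/W_L$ is therefore $W_Lwh$ for some $w\in W$. The closed conditions so defined by $w\in W_L$ and by $w\notin W_L$ exclude each other. Let $R'$ be the open and closed subscheme of $\mu^{-1}(R)$ where $w\in W_L$. Its closed points can be written as $([k,x],h)$ with $x_s=h$, and $\iota$ factors through $R'$.

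At such a point, $\ad x$ is invertible on $\ger l^\perp$, since its eigenvalues there are non-zero numbers $\beta(h)$. It follows that $\mu$ is \'etale along $R'$, and so $R'\to R$ is \'etale. It is surjective on closed points, because $x_s=h$ implies $x\in\ger p_L$. It is also injective. Indeed, if $\Ad(k)x=\Ad(k')x'$ and $x_s=x'_s=h$, then $k^{-1}k'$ fixes $h$. The centraliser of $h$ in the adjoint group of $\ger g_\ev$ is connected and $\ger z_{\ger g_\ev}(h)\subseteq\ger l$, so $k^{-1}k'$ fixes $\ger a_L$ and lies in $K_{L,0}$.

Thus $R'\to R$ is an isomorphism. As $R$ is closed in an affine superscheme, every function on $E\times\ger a^\circ$ agrees on $R'$ with the pullback of a function on $\ger p\times\ger a^\circ$.
\end{proof}

\section{The Poisson kernel in rank one}\label{sec:rankone}

Throughout this section, $\alpha$ is an indivisible root, and $\pi_\lambda$ and $\int$ refer to $(\ger l,K_L)$. For ordinary groups, the computation below is equivalent to results of Kostant \cite{Ko} and Johnson--Wallach \cite{JW}. We arrange it so that no complete reducibility under $K_L$ is needed.

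\subsection{Statement of the result}

\begin{Prop}\label{prop:rankone}
\leavevmode
\begin{enumerate}
\item There are non-zero finite-dimensional $K_{L,0}$-modules $U_i$ with $\bigoplus_iU_i\cong I^L$, and non-zero polynomials $f_i$ in the variable $\Dual\lambda\alpha$, such that
\[
  \bC_\alpha\cong\bigoplus\nolimits_iU_i\otimes S/(f_i),\qquad
  \bC^0_\alpha\cong\bigoplus\nolimits_iU_i\otimes S/\bigl(\Dual\lambda\alpha^{\deg f_i}\bigr)
\]
as modules over $K_{L,0}$ and $S$. The union of the zero sets of the $f_i$ is the zero set of $e_\alpha$.
\item We have $\bN_\alpha=\bN_{-\alpha}$.
\item Let $\alpha$ be singular, $\dim\ger g^\alpha=0|2q$, and $d\in(Y^L)^{K_L}$. Then
\[
  \gamma_\alpha(d)(\nu+j\alpha)=\gamma_\alpha(d)(\nu-j\alpha),\qquad\Dual\nu\alpha=0,\ 1\leqslant j\leqslant q.
\]
\end{enumerate}
\end{Prop}

\subsection{Proof of Proposition \ref{prop:rankone}}

We begin with three observations. By Lemma \ref{lem:inj}, $\bY_\alpha$ is generated over $K_L$ and $S$ by the $\pi_\lambda(f)1$, $f\in S(\ger a)$, and similarly in the graded case. By Lemma \ref{lem:luna} and Equation \eqref{eq:ind}, $\bC^0_\alpha$ is a torsion module. Finally, if $\alpha$ is singular, then $I^L$ is a Grassmann algebra; let $z$ be its element of top degree with $\int z=1$. Since $\int zf$ is the value of $f$ at the base point, the non-degeneracy of \eqref{eq:pairing} shows that $z$ generates $I^L$ as a $K_L$-module.

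\subsubsection{The kernel for an anisotropic root}

Let $\Dual\alpha\alpha\neq0$ and $h=h_\alpha/\Dual\alpha\alpha$. Then $\ger a=\C h\oplus\ger a_L$, and $\ger a_L$ acts by scalars. Rescale $b$ so that $b(h,h)=1$. For $j=1,2$, let $\ger k_j$ and $\ger p_j$ be the intersections of $\ger g^{j\alpha}+\ger g^{-j\alpha}$ with $\ger k$ and $\ger p$. For $k\in K_L$, write
\[
  y=\Ad(k^{-1})h=uh+y_1+y_2,\qquad y_j\in\ger p_j,
\]
and put
\[
  v=b(y_2,y_2),\qquad\omega=u^2+v=1-b(y_1,y_1),\qquad 2s=\lambda_\alpha+\tfrac{m_\alpha}2+m_{2\alpha}.
\]
Then $u,v,\omega\in I^L$. In exponential coordinates on $K_L/M$, the Taylor series of $1-\omega$ begins with a non-degenerate quadratic form on $\ger k_1$.

\begin{Lem}\label{lem:kernel}
As a formal power series in $t$, with $\tau=\tanh t$, we have
\[
  e^{t\pi_\lambda(h)}1=(\cosh t)^{-2s}(1-2u\tau+\omega\tau^2)^{-s}.
\]
\end{Lem}

\begin{proof}
The value of $\pi_\lambda(h)f$ at $k$ is the right derivative of $f$ in the direction $-y$. Since $y_j+\frac1j[h,y_j]\in\ger g^{j\alpha}$, it equals $2suf$ plus the right derivative in the direction $\xi=[h,y_1]+\frac12[h,y_2]\in\ger k_L$. The derivative of $y$ in this direction is $-[\xi,y]$. Thus, that of $u=b(h,y)$ is
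\[
  -b([h,\xi],y)=-b(y_1+2y_2,y)=-(1-u^2+v).
\]
Writing $y_j=x-\theta x$ with $x\in\ger g^{j\alpha}$, we see that $[[h,y_j],y_j]\in\ger a$. So the $\ger p_2$-component of $[\xi,y]$ is $-2uy_2$, and the derivative of $v$ is $4uv$. On polynomials in $u$ and $v$, we obtain
\begin{equation}\label{eq:pih}
  \pi_\lambda(h)=2su-(1-u^2+v)\partial_u+4uv\,\partial_v.
\end{equation}
Direct differentiation shows that $((\cosh t-u\sinh t)^2+v\sinh^2t)^{-s}$ solves the equation $\partial_tf=\pi_\lambda(h)f$ with initial value $1$.
\end{proof}

Let $G_n$ be the coefficient of $\tau^n$ in $(1-2u\tau+\omega\tau^2)^{-s}$. By the lemma, $\bY_\alpha$ is generated over $K_L$ and $S$ by the $G_n$. The image in the graded case is generated by the $\lambda_\alpha^nu^n$.

\subsubsection{Types I and IV}

Here $v=0$ and $G_n=(2s)_nu^n/n!$. Let $V_n$ be the finite-dimensional $K_L$-module generated by $1,u,\dotsc,u^n$. The two images are
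\[
  \sum\nolimits_nV_n\otimes(2s)_nS\qquad\text{and}\qquad\sum\nolimits_nV_n\otimes\lambda_\alpha^nS.
\]
The $V_n$ exhaust $I^L$, because $\bC^0_\alpha$ is torsion. This gives the decompositions in (1), with the non-zero modules among the $V_n/V_{n-1}$ and the polynomials $(2s)_n$.

In type I, the space $I^L$ is infinite-dimensional, so the zero set is $2s\in-\N$. In type IV, $(1-u)^q$ is a non-zero multiple of $z$, so $V_q=I^L$. On the other hand, $V_{q-1}$ consists of polynomials of degree less than $q$ in the $1|2q$ coordinates of $\Ad(k)h$. The relation $b(\Ad(k)h,\Ad(k)h)=1$ eliminates the square of the even coordinate. Hence
\[
  \dim V_{q-1}\leqslant2\sum\nolimits_{i<q}\binom{2q}i<2^{2q}=\dim I^L.
\]
The zero set is therefore that of $(2s)_q=(\lambda_\alpha-q)_q=e_\alpha(\lambda)$.

\subsubsection{Types II and III}

Put $\kappa=\frac12(m_{2\alpha}-1)\geqslant0$. The space $V=\C h\oplus\ger p_2$ is purely even. Let $Z_l\in\C[u,v]$ be the zonal harmonic polynomial of degree $l$ on $V$ with value $1$ at $h$, evaluated at $uh+y_2$. The connection formula for Gegenbauer polynomials \cite[18.18.16]{DLMF}, read as a limit if $\kappa=0$, gives
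\begin{equation}\label{eq:gegenbauer}
  G_n=\sum_{l+2j=n}c_{lj}\,(s)_{l+j}(s-\kappa)_j\,\omega^jZ_l,
\end{equation}
with non-zero constants $c_{lj}$. Taking the coefficient of $s^n$, we find that $u^n$ is a non-zero multiple of $\sum_{l+2j=n}c_{lj}\omega^jZ_l$.

To separate the summands, let $\Omega\in\ger U(\ger k_L)$ be the sum of the squares of an orthonormal basis of $\ger k_2$. It is $M$-invariant, so it acts on $I^L$ from the right, commuting with $K_L$. For $x\in\ger k_2$, the operator $\ad x$ preserves $\ger p_1$ and $V$, and on $V$ it is an infinitesimal rotation in the plane of $h$ and $[h,x]$. On zonal polynomials, $\Omega$ is therefore a non-zero multiple of the Casimir operator of $\ger{so}(V)$. So $\omega^jZ_l$ is an eigenvector with eigenvalue proportional to $l(l+2\kappa)$, and these numbers are distinct for distinct $l$.

The functions $u=b(h,y)$ and $b([h,y],[h,y])=u^2-1-3v$ are invariant under $k\mapsto k^{-1}$. Consequently, the \emph{left} action of $\Omega$ on $\C[u,v]$ agrees with the right action. It follows that each summand in Equation \eqref{eq:gegenbauer} lies in $\bY_\alpha$, and likewise in the graded case.

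Let $V_{lj}$ be the $K_L$-module generated by $Z_l,\omega Z_l,\dotsc,\omega^jZ_l$. The two images are
\[
  \bigoplus\nolimits_l\sum\nolimits_jV_{lj}\otimes(s)_{l+j}(s-\kappa)_jS
  \qquad\text{and}\qquad
  \bigoplus\nolimits_l\sum\nolimits_jV_{lj}\otimes\lambda_\alpha^{l+2j}S.
\]
The sums over $l$ are direct by virtue of the right action of $\Omega$. As before, we obtain the decompositions in (1), with the non-zero modules among the $U_{lj}=V_{lj}/V_{l,j-1}$.

It remains to locate the zeroes. We have $U_{l0}\neq0$ for all $l$, and $U_{01}\neq0$ since $\omega$ is not constant. So all $s\in-\N$ occur, as does $s=\kappa$. If $\ger g^\alpha_\ev\neq0$, the powers of $\omega$ are linearly independent. Then $U_{0j}\neq0$ for infinitely many $j$, and all $s\in\kappa-\N$ occur. If $\alpha$ has type II and $\ger g^\alpha_\ev=0$, then $\kappa\in\{0,1\}$, and $\kappa-\N$ is already accounted for. In type III, we have $(1-\omega)^2=0$, so $U_{lj}=0$ for $j\geqslant2$ and there are no further zeroes. In each case, we get the zero set of $e_\alpha$.

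\subsubsection{Type V}

Here $\vrho_\alpha=-\alpha$, and $I^L$ has two odd generators. Expanding $\Ad(k^{-1})$ to second order in exponential coordinates shows that the $\ger a$-component of $\Ad(k^{-1})h$, for $h\in\ger a$, is $h+2c\,\alpha(h)z\,h_\alpha$ with a constant $c\neq0$. Hence
\[
  \pi_\lambda(h)1=(\lambda-\alpha)(h)+2c\,\alpha(h)\Dual\lambda\alpha z.
\]
The even first order operator $\pi_\lambda(h)$ preserves $\C z$. By the invariance of \eqref{eq:pairing}, its eigenvalue there is $(\lambda+\alpha)(h)$. It follows that
\begin{equation}\label{eq:iso}
  \pi_\lambda(f)1=f(\lambda-\alpha)+c\Dual\lambda\alpha\bigl(f(\lambda+\alpha)-f(\lambda-\alpha)\bigr)z,\qquad f\in S(\ger a).
\end{equation}
Both $\bY_\alpha$ and its graded counterpart are thus equal to $S\cdot1+\Dual\lambda\alpha\bI^L$. This completes the proof of (1).

\subsubsection{Proof of (2) and (3)}

Define the spherical functionals
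\[
  \phi^\pm_\lambda(y)={\textstyle\int}F_{\pm\alpha}(y)(\,\cdot\,,\lambda),\qquad y\in Y^L.
\]
They vanish on $\ger k_LY^L$, so they are determined by their values on $S(\ger a)$. Since $\theta$ exchanges $\pm\alpha$, we have $\phi^-_\lambda(y)=\phi^+_{-\lambda}(\theta y)$. On $S(\ger a)$, $\theta$ is the antipode, so the invariance of \eqref{eq:pairing} gives
\begin{equation}\label{eq:symm}
  \phi^+_{-\lambda}(\theta f)=\phi^+_\lambda(f),\qquad f\in S(\ger a).
\end{equation}
(This is the infinitesimal form of the symmetry proved in \cite[\S3.3]{AP}.) Hence $\phi^+_\lambda=\phi^-_\lambda=:\phi_\lambda$.

If $e_\alpha(\lambda)e_\alpha(-\lambda)\neq0$, then by (1), the vector $1$ is cyclic in the principal series of parameter $-\lambda$, for either positive system. By the non-degeneracy of \eqref{eq:pairing}, the maps $y\mapsto F_{\pm\alpha}(y)(\,\cdot\,,\lambda)$ both have the kernel $\{y\mid\phi_\lambda(\ger U(\ger l)y)=0\}$. Such $\lambda$ are Zariski dense, which proves (2).

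For (3), note that $\phi_\lambda(d)=\gamma_\alpha(d)(\lambda)\int1$, and that $\int$ annihilates the image of $\pi_{\vrho_\alpha}(h)$ for $h\in\ger a$. In type IV, Equation \eqref{eq:pih} turns the latter fact into
\[
  (n-2q){\textstyle\int}u^{n+1}=n{\textstyle\int}u^{n-1}.
\]
So for $n\leqslant q$, the moment $\int u^n$ is a multiple of $\int1$, and it vanishes if $n$ is odd. Since $\int(1-u)^q\neq0$, we have $\int1\neq0$. Moreover, for $1\leqslant j\leqslant q$, the series
\[
  \phi_{\nu+j\alpha}(e^{th})={\textstyle\int}(\cosh t-u\sinh t)^{q-j}
\]
is even in $t$ and independent of $\nu$. By Equation \eqref{eq:symm}, it equals $\phi_{\nu-j\alpha}(e^{th})$. As $\ger a_L$ acts by $\nu$ in both cases, $\phi_{\nu+j\alpha}=\phi_{\nu-j\alpha}$. Evaluation at $d$ gives (3).

In type V, $\pi_{\vrho_\alpha}(h)1=-2\alpha(h)$, so $\int1=0$. Choose $f\in S(\ger a)$ with $d\equiv f$ modulo $\ger k_LY^L$. Then $\phi_\lambda(f)=\phi_\lambda(d)=0$, and Equation \eqref{eq:iso} gives $f(\lambda+\alpha)=f(\lambda-\alpha)$ identically. If $\Dual\lambda\alpha=0$, then $\C1$ is a submodule on which $\ger k_L$ acts trivially, so $\gamma_\alpha(d)(\lambda)=f(\lambda-\alpha)$. Taking $\lambda=\nu\pm\alpha$ proves (3).\qed

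\section{Kostant determinants and the fibres of the spherical module}\label{sec:det}

\subsection{The determinant formula}

For a finitely generated torsion $S$-module $C$, let $\det C$ be the product of all irreducible polynomials $f$, taken up to scalars, each raised to the length of the localisation $C_{(f)}$. This is multiplicative in short exact sequences. If $C$ is presented as a quotient of a free module, then $\det C$ is the greatest common divisor of the maximal minors of the relations. By Equation \eqref{eq:ind} and Proposition \ref{prop:rankone},
\[
  p_{\alpha,\delta}:=\det\bigl((\Ind_{K_L}^K\bC_\alpha)[\delta]\bigr)=\prod\nolimits_if_i^{n_i},\qquad
  n_i=\dim\Hom_{K_{L,0}}\bigl(\delta\otimes{\textstyle\bigwedge}\ger s,U_i\bigr).
\]
As $\delta$ varies, the zero sets of the $p_{\alpha,\delta}$ exhaust that of $e_\alpha$.

\begin{Th}\label{th:det}
The module $\bN_P\subseteq Y\otimes S$ is independent of $P$ and invariant under the action of $W$ on $S$. For every $\delta$, the module $\bC_P[\delta]$ is torsion, and up to a non-zero constant,
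\[
  \det\bC_P[\delta]=\prod_{\alpha\in P\text{ indivisible}}p_{\alpha,\delta}.
\]
\end{Th}

\begin{proof}
If the chambers of $P$ and $P'$ share a wall, then $\bN_P=\bN_{P'}$ by Equation \eqref{eq:factor} and Proposition \ref{prop:rankone}~(2). Any two chambers are joined by a sequence of such steps. For $w\in N_{K_0}(\ger a)$, we have $F_{wP}(y)(k,w\lambda)=F_P(y)(kw,\lambda)$. So $(1\otimes w)\bN_P=\bN_{wP}=\bN_P$.

A non-zero maximal minor of $F^0$, formed with homogeneous elements of $S(\ger p)[\delta]$, is the leading term of the minor of $F_P$ formed with lifts of these elements. Such minors exist by Lemma \ref{lem:luna}. Thus $\bC_P[\delta]$ is torsion, and the leading term of $\det\bC_P[\delta]$ divides $\det\bC^0[\delta]$. By Lemma \ref{lem:luna} and Proposition \ref{prop:rankone}~(1), the latter equals $\prod_\alpha\Dual\lambda\alpha^{\deg p_{\alpha,\delta}}$. Hence the rational function
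\[
  g_P=\det\bC_P[\delta]\Big/\prod\nolimits_{\alpha\in P}p_{\alpha,\delta}
\]
has degree at most zero.

If $\alpha\in P$ defines a wall, then $\bY_P\subseteq\Ind\bY_\alpha\subseteq\bI$ by Equation \eqref{eq:factor}. Therefore, $\det\bC_P[\delta]/p_{\alpha,\delta}$ is a polynomial, namely the determinant of the $\delta$-component of the cokernel of
\[
  F_{\ger u}:Y\otimes S\longrightarrow\Ind_{K_L}^K\bigl((Y^L\otimes S)/\bN_\alpha\bigr).
\]
This map is the same on both sides of the wall, so $g_P$ does not depend on $P$. Its poles can only lie on hyperplanes on which some $\Dual\lambda\alpha$ is constant. Choosing a chamber with wall $\ker\alpha$, we see that there are none. So $g_P$ is constant.
\end{proof}

\subsection{Invariant differential operators}

For a singular root $\alpha$, write $\dim\ger g^\alpha=0|2q_\alpha$. Let $J$ be the algebra of all $f\in S^W$ such that
\[
  f(\nu+j\alpha)=f(\nu-j\alpha)\qquad\text{for }\alpha\text{ singular},\ \nu\in\alpha^\perp,\ 1\leqslant j\leqslant q_\alpha.
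\]
The polynomial $\Delta$ is $W$-invariant and vanishes at all these points, so $\Delta S^W\subseteq J$.

We need the Harish-Chandra isomorphism, for which we refer to Reif--Sahi--Serganova--Sherman \cite{RSSS} and the earlier work of Alldridge \cite{A12}. Since it now takes only a few lines, we derive the form that we use from the restriction theorem \cite[Theorem B]{AHZ}, \cite[Theorem A]{RSS}. The latter states that restriction maps $S(\ger p)^K$ onto the algebra $J^0$ of those $f\in S^W$ for which $\partial_\alpha^{2j-1}f$ vanishes on $\alpha^\perp$ whenever $\alpha$ is singular and $1\leqslant j\leqslant q_\alpha$.

\begin{Prop}\label{prop:hc}
The map $\gamma:D\to S$ is independent of $P$ and has image $J$. In particular, $D[\Delta^{-1}]=S^W[\Delta^{-1}]$, and $\Lambda(\lambda)=W\lambda$ for typical $\lambda$.
\end{Prop}

\begin{proof}
For $d\in D$, $\gamma_P(d)$ is the unique $f\in S$ with $d\otimes1-1\otimes f\in\bN$. By Theorem \ref{th:det}, it is $W$-invariant and independent of $P$. Given a singular root $\alpha$, choose a chamber with wall $\ker\alpha$. Subsection \ref{subs:wall} shows that $\gamma(D)\subseteq\gamma_\alpha((Y^L)^{K_L})$, so Proposition \ref{prop:rankone}~(3) gives $\gamma(D)\subseteq J$.

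Conversely, let $f\in J$. The polynomial $f(\nu+t\alpha)-f(\nu-t\alpha)$ on $\alpha^\perp\times\C$ is divisible by $t\prod_{j=1}^{q_\alpha}(t^2-j^2)$. Hence the leading term of $f$ lies in $J^0$. By the restriction theorem and symmetrisation, it is the leading term of some $\gamma(d)$. Induction on the degree gives $f\in\gamma(D)$. The remaining claims follow from $\Delta S^W\subseteq J$.
\end{proof}

\subsection{Typical parameters}

The following takes the place of the separation of variables theorem of Kostant--Rallis.

\begin{Th}\label{th:free}
For every $\delta$, $Y[\delta][\Delta^{-1}]$ is a projective module over $R=S^W[\Delta^{-1}]$ of rank $\dim I[\delta]$.
\end{Th}

\begin{proof}
Let $r=\dim\ger a$. Since $\ger a$ lies in a Cartan subalgebra of $\ger g_\ev$, the algebra $S$ is finite over the restrictions to $\ger a$ of the invariant polynomials on $\ger g_\ev$. So there are $z_1,\dotsc,z_r\in\cZ$ whose symbols restrict to a homogeneous system of parameters of $S^W\cong S(\ger p_\ev)^{K_0}$. The polynomial algebra $S^W$ is free over these parameters. By Kostant--Rallis \cite{KR}, $S(\ger p_\ev)$ is the tensor product of $S(\ger p_\ev)^{K_0}$ with a graded $K_0$-module of finite multiplicities. The same is then true of $\operatorname{gr}Y=S(\ger p_\ev)\otimes\bigwedge\ger p_\odd$. It follows that $Y[\delta]$ is free of finite rank over $\C[z_1,\dotsc,z_r]$.

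Let $B$ be the algebra of endomorphisms of $Y[\delta]$ generated by the $z_i$, acting from the left, and by $D$, acting from the right. It is commutative, and finite over $\C[z_1,\dotsc,z_r]$. Every maximal ideal of $B$ contains a sequence $z_1-c_1,\dotsc,z_r-c_r$ with $c_i\in\C$, and this sequence is regular on $Y[\delta]$. So $Y[\delta]$ has depth at least $r$ at every maximal ideal of $B$.

By Lemma \ref{lem:inj} and Proposition \ref{prop:hc}, $Q=Y[\delta][\Delta^{-1}]$ is an $R$-submodule of $I[\delta]\otimes S[\Delta^{-1}]$. It is therefore finitely generated, and $B[\Delta^{-1}]\subseteq\operatorname{End}_RQ$ is finite over $R$. Consequently, the depth of $Q$ at a maximal ideal of $R$ is the minimum of its depths at the maximal ideals of $B[\Delta^{-1}]$ above it, which is at least $r$. As $R$ is regular of dimension $r$, the Auslander--Buchsbaum formula shows that $Q$ is projective.

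Its rank is at least $\dim I[\delta]$, because $\bC[\delta]$ is torsion. Conversely, let $y_1,\dotsc,y_n\in Y[\delta]$ be independent over $R$. By the $W$-invariance of $\bN$, the space of linear relations among the $F(y_i)$ over the fraction field of $S$ is $W$-stable. By Galois descent, it is spanned by relations with coefficients in $S^W$. These are trivial since $F$ is injective and $\Delta S^W\subseteq\gamma(D)$. Hence $n\leqslant\dim I[\delta]$.
\end{proof}

\subsection{Atypical parameters}

The localisation in Theorem \ref{th:free} cannot be avoided at any zero of $\Delta$.

\begin{Prop}\label{prop:jump}
For all $\lambda$ and $\delta$, we have $\dim Y_\lambda[\delta]\geqslant\dim I[\delta]$. If $\Delta(\lambda)=0$, then the inequality is strict for the trivial representation $\delta$.
\end{Prop}

\begin{proof}
The finitely generated $S$-module $\bY[\delta]$ has rank $\dim I[\delta]$, and its fibre at $\lambda$ is a quotient of $Y_\lambda[\delta]$. This gives the inequality.

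Let $\Delta(\lambda)=0$, so that $\lambda\in\alpha^\perp+j\alpha$ for some singular $\alpha$ and $1\leqslant j\leqslant q_\alpha$. Put $n=\dim I^{K_0}\geqslant1$, and suppose that $\dim Y_\lambda^{K_0}=n$. Let $Q_\pm$ be the pullback of $\bY^{K_0}$ to $\alpha^\perp$ along $\nu\mapsto\nu\pm j\alpha$, and let $Q$ be the image of $Y^{K_0}\otimes\C[\alpha^\perp]$ in $Q_+\oplus Q_-$. This finitely generated module maps onto both $Q_+$ and $Q_-$. By Proposition \ref{prop:hc}, each $d\in D$ acts on $Q_+$ and $Q_-$ by the same polynomial. So the fibre $Q(\nu)$ is a quotient of $Y^{K_0}_{\nu+j\alpha}$.

By semicontinuity, $\dim Q(\nu)\leqslant n$ for generic $\nu$. Since $\dim Q_\pm(\nu)\geqslant n$, we obtain isomorphisms $Q_+(\nu)\cong Q(\nu)\cong Q_-(\nu)$ of $\ger U(\ger g_\ev)^{K_0}$-modules. Moreover, $\bY^{K_0}$ is locally free at $\nu\pm j\alpha$, and it agrees with $\bI^{K_0}$ at the generic point of $\ger a^*$. So elements of $\ger U(\ger g_\ev)^{K_0}$ have the same traces on $Q_\pm(\nu)$ as on $I^{K_0}_{\nu\pm j\alpha}$.

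Let $\eta_1,\dotsc,\eta_n$ be the shifts in Lemma \ref{lem:filt} for which $\sigma_i$ is trivial. The Harish-Chandra homomorphism of $G_0/K_0$ maps $\ger U(\ger g_\ev)^{K_0}$ onto $S^W$, so
\[
  \sum\nolimits_if(\nu+j\alpha+\eta_i)=\sum\nolimits_if(\nu-j\alpha+\eta_i),\qquad f\in S^W.
\]
Thus the two families of $W$-orbits coincide, with multiplicities. For generic $\nu$, an equation $w(\nu+j\alpha+\eta_i)=\nu-j\alpha+\eta_{i'}$ forces $w$ to fix $\alpha^\perp$ pointwise. As $\alpha$ is not proportional to an even root, $w=1$. Hence the families $(\eta_i+j\alpha)$ and $(\eta_i-j\alpha)$ agree up to order. Summing them yields $2nj\alpha=0$, which is absurd.
\end{proof}

\begin{Cor}\label{cor:alg}
The map $F_\lambda:Y_\lambda\to I_\lambda$ is injective if and only if it is bijective, if and only if $e(\lambda)\Delta(\lambda)\neq0$. If $e(\lambda)=0$, then it is not surjective.
\end{Cor}

\begin{proof}
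If $e(\lambda)=0$, then by Theorem \ref{th:det}, all maximal minors of $F$ vanish at $\lambda$ for some $\delta$. So $F_\lambda$ is not surjective. If $\Delta(\lambda)\neq0$, then by Theorem \ref{th:free}, the map $Y[\delta]\otimes_DS\to\bI[\delta]$ is given near $\lambda$ by a square matrix. Its determinant is $\det\bC[\delta]$ up to a unit, so $F_\lambda$ is bijective if also $e(\lambda)\neq0$. Finally, if $F_\lambda$ is injective, then Proposition \ref{prop:jump} shows that it is bijective and that $\Delta(\lambda)\neq0$.
\end{proof}

\section{Determination of the eigenspaces}\label{sec:poisson}

\subsection{Globalisations}

For a $(\ger g_\ev,K_0)$-module $V$, let
\[
  \cG(V)=\Hom_{\ger g_\ev,K_0}\bigl(V,\mathcal C^\infty(G_0)\bigr),
\]
with respect to the right regular action. An element has \emph{moderate growth} if each function in its image is $O(\|g\|^n)$ for some $n$. Assigning to a superfunction $f$ on $X$ the restrictions to $G_0$ of its right derivatives gives the standard identifications
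\[
  \Gamma(\mathcal O_X)=\cG(Y),\qquad\cE_\lambda(X)=\cG(Y_\lambda).
\]
This defines moderate growth on $X$. A superfunction is $\cZ$-finite for the action of $G_0$ if and only if it vanishes on $\ger jY$ for an ideal $\ger j\subseteq\cZ$ of finite codimension.

A Harish-Chandra module is a finitely generated $(\ger g_\ev,K_0)$-module with finite multiplicities. We use the following theorems on these.
\begin{enumerate}
\item[(G1)] The functor $\cG$ is exact on Harish-Chandra modules. If $V$ is the Harish-Chandra module of a principal series $\pi$ of $G_0$, then $T\mapsto(v\mapsto\Dual T{\pi(\cdot)v})$ is a bijection from the continuous dual of the space of real analytic sections onto $\cG(V)$. This is due to Schmid \cite{Sch}; see Refs.~\cite{KS,GKKS}.
\item[(G2)] Under this bijection, distributions correspond to the elements of moderate growth. This is a form of the Casselman--Wallach theorem \cite[Chapter 11]{Wa}, \cite{BK}.
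\end{enumerate}

Let $\cB(K/M)$ be the continuous dual of the space $\mathcal C^\omega(K/M)$ of real analytic superfunctions. Equation \eqref{eq:poisson} means that $\cP_\lambda T(g)=\Dual T{\pi_\lambda(g)1}$. For an ideal $\ger b\subseteq S$ of finite codimension, Taylor expansion of $\pi_\lambda$ in $\lambda$ defines an action of $G$ on $\mathcal C^\omega(K/M)\otimes S/\ger b$. Its $K_0$-finite vectors form the Harish-Chandra module $\bI/\ger b\bI$.

\begin{Lem}\label{lem:glob}
Taking matrix coefficients gives a bijection
\[
  \cB(K/M)\otimes(S/\ger b)^*\longrightarrow\cG(\bI/\ger b\bI),
\]
under which distributions correspond to elements of moderate growth. The superfunctions obtained by composing with $F$ are generalised Poisson integrals whose parameters $\mu_i$ are zeroes of $\ger b$. In particular, $\cP_\lambda$ is identified with $\cG(F_\lambda)$.
\end{Lem}

\begin{proof}
Combine Lemma \ref{lem:filt} with a composition series of $S/\ger b$. This filters $\mathcal C^\omega(K/M)\otimes S/\ger b$ by the sections of $K_0$-homogeneous subbundles of a vector bundle on $K_0/M_0$, with principal series of $G_0$ as subquotients. The filtration splits topologically, so it gives short exact sequences of continuous duals. The functor $\cG$ and its subfunctor of moderate growth are left exact. The first claim now follows from (G1) and (G2) by induction on the length. The others follow from $F(y)=\pi_\lambda(y)1$, since every element of $(S/\ger b)^*$ is a sum of derivatives at zeroes of $\ger b$.
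\end{proof}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
If $e(\lambda)\Delta(\lambda)\neq0$, then $F_\lambda$ is bijective by Corollary \ref{cor:alg}. Lemma \ref{lem:glob} gives (1) and the statement on distributions. Clearly, (1) implies (2).

Next, $\cG(Y_\lambda)$ separates the points of $Y_\lambda$. Indeed, each $Y_\lambda[\delta]$ is a finite $\cZ$-module, by the proof of Theorem \ref{th:free}. By Krull's intersection theorem, a non-zero element of $Y_\lambda$ survives in $Y_\lambda/\ger jY_\lambda$ for some ideal $\ger j\subseteq\cZ$ of finite codimension. This quotient is a Harish-Chandra module, and its points are separated by its matrix coefficients. So if $\cP_\lambda=\cG(F_\lambda)$ is surjective, then $F_\lambda$ is injective, and Corollary \ref{cor:alg} gives (3).

Finally, the kernel of $\cP_\lambda$ is $\cG(\operatorname{coker}F_\lambda)$. It vanishes only if $F_\lambda$ is surjective, which is not the case when $e(\lambda)=0$.
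\end{proof}

By \eqref{eq:pairing}, every $K$-invariant element of $\cB(K/M)$ is a multiple of the invariant integral. The Poisson transform of the latter is the spherical superfunction $\phi_\lambda$ of \cite[\S3.3]{AP}. This extends Harish-Chandra's description of the spherical functions.

\begin{Cor}
If $e(\lambda)\Delta(\lambda)\neq0$, then $\phi_\lambda\neq0$ and $\cE_\lambda(X)^K=\C\phi_\lambda$.
\end{Cor}

\begin{Rem}\label{rem:open}
We have seen that $\cP_\lambda$ is injective if and only if $F_\lambda$ is surjective. This is equivalent to $e(\lambda)\neq0$ in rank one, by Proposition \ref{prop:rankone}. The same holds in any rank if there are no roots of type IV, since then every zero of $\Delta$ is one of $e$. In general, Theorem \ref{th:det} and Corollary \ref{cor:alg} confine possible exceptions to countably many subvarieties of $\{\Delta=0\}$ of codimension at least two in $\ger a^*$. We do not know whether there are any.
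\end{Rem}

\begin{proof}[Proof of Theorem B]
If $I_\lambda$ is irreducible, then so is its $K_0$-finite dual $I_{-\lambda}$. Both are generated by $1$, so $e(\lambda)e(-\lambda)\neq0$ by Corollary \ref{cor:alg}.

Conversely, $e(\lambda)e(-\lambda)$ is the product of the $e_\alpha(\lambda)$ over all indivisible roots, and it is $W$-invariant. If it is non-zero, then $\lambda$ is typical, and $F_\mu:Y_\lambda\to I_\mu$ is bijective for every $\mu\in\Lambda(\lambda)=W\lambda$. Let $V$ be a non-zero quotient of the $\ger g$-module $Y_\lambda$. By Casselman's theorem \cite[\S3.8]{Wa}, $V\neq\ger n_\ev V$. The space $\ger U(\ger n)/\ger n_\ev\ger U(\ger n)$ has only finitely many $\ger a$-weights, so $\ger n^m\subseteq\ger n_\ev\ger U(\ger n)$ for large $m$. Hence $V\neq\ger nV$.

Thus $\gamma$ maps the kernel of $Y\to V$ onto a proper ideal of $S$. Let $\mu$ be one of its zeroes. The ideal contains all $\gamma(d)-\gamma(d)(\lambda)$, so $\mu\in\Lambda(\lambda)$. Since the kernel is $K$-invariant, the formula $F(y)(k,\mu)=\gamma(k^{-1}y)(\mu)$ shows that $F_\mu$ factors through $V$. As $F_\mu$ is injective, $V=Y_\lambda$. So $I_\lambda\cong Y_\lambda$ is irreducible.
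\end{proof}

\subsection{Proof of Theorem C}

Derivatives of principal series are a familiar means of realising Harish-Chandra modules; see, for instance, Ref.~\cite{BS}. We need a realisation that is compatible with the particular map $F$.

\begin{Lem}\label{lem:ar}
For every ideal $\ger j\subseteq\cZ$ of finite codimension, there is an ideal $\ger b\subseteq S$ of finite codimension with $F^{-1}(\ger b\bI)\subseteq\ger jY$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:filt}, each $\bI[\delta]$ is a finite $\cZ$-module. Moreover, $\ger b_n=\prod_i\zeta_i(\ger j^n)S$ has finite codimension and $\ger b_n\bI\subseteq\ger j^n\bI$. In particular, $\bI/\ger j\bI$ is a Harish-Chandra module. So there is a finitely generated $(\ger g_\ev,K_0)$-submodule $V\supseteq F(Y)$ with $V+\ger j\bI=\bI$.

By Nakayama's lemma, for each $\delta$ some element of $1+\ger j$ maps $\bI[\delta]$ into $V[\delta]$. This element is invertible modulo $\ger j^n$, so $V\cap\ger j^n\bI=\ger j^nV$ for all $n$. The Artin--Rees lemma holds for ideals of the Noetherian algebra $\ger U(\ger g_\ev)$ generated by central elements. It gives an $n$ with $F(Y)\cap\ger j^nV\subseteq\ger jF(Y)$. Since $F$ is injective, we may take $\ger b=\ger b_n$.
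\end{proof}

\begin{proof}[Proof of Theorem C]
A generalised Poisson integral factors through some Harish-Chandra module $\bI/\ger b\bI$, so it is $\cZ$-finite. Conversely, let $f\in\cG(Y)$ vanish on $\ger jY$, and take $\ger b$ as in Lemma \ref{lem:ar}. Then $f$ is defined on the image of $Y$ in $\bI/\ger b\bI$. By the exactness in (G1), it extends to all of $\bI/\ger b\bI$, and Lemma \ref{lem:glob} puts it in the form \eqref{eq:genpoisson}.

The algebra $D$ acts on $\bI/\ger b\bI$ through the finite-dimensional algebra $S/\ger b$, and preserves the image of $Y$. The generalised eigenspace for $d\mapsto\gamma(d)(\lambda)$ is a direct summand $\bI/\ger b'\bI$, where the zeroes of $\ger b'$ lie in $\Lambda(\lambda)$. Therefore,
\begin{equation}\label{eq:subquot}
  Y_\lambda/\ger jY_\lambda\text{ is a quotient of the image of }Y\text{ in }\bI/\ger b'\bI.
\end{equation}
For $f\in\cE_\lambda(X)$, we may thus replace $\ger b$ by $\ger b'$. This proves the second claim.

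Suppose that $\Lambda(\lambda)$ is finite. If $\ger j$ is a maximal ideal with $Y_\lambda\neq\ger jY_\lambda$, then by \eqref{eq:subquot}, it is the kernel of one of the finitely many characters $\zeta_i(\cdot)(\mu)$, $\mu\in\Lambda(\lambda)$. So the finite $\cZ$-modules $Y_\lambda[\delta]$ have finite support and are finite-dimensional. Since $Y_\lambda$ is finitely generated, it is annihilated by an ideal of finite codimension in $\cZ$. Hence every element of $\cE_\lambda(X)$ is $\cZ$-finite.

Suppose that $\Lambda(\lambda)$ is infinite. For each $\mu\in\Lambda(\lambda)$, the image of $F_\mu$ is a non-zero Harish-Chandra quotient of $Y_\lambda$. As the $\zeta_i$ are finite, the irreducible quotients of these modules have infinitely many infinitesimal characters. So $\cE_\lambda(X)$ contains $\cZ$-eigenfunctions for infinitely many characters, and $\dim\cZ f$ is unbounded on it. If every $f$ were $\cZ$-finite, then by Baire's theorem, one of the closed sets $\{f\mid\dim\cZ f\leqslant n\}$ would have an interior point in the Fr\'echet space $\cE_\lambda(X)$. Taking differences and multiples would give $\dim\cZ f\leqslant2n$ for all $f$, a contradiction.

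The last claim is contained in Proposition \ref{prop:hc}.
\end{proof}

\end{document}
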